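\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mfz}{\mathfrak z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Equivariant cohomology of polar actions]{Equivariant cohomology of polar actions and a quotient formula for the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

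\begin{abstract}
We prove that an isometric action of a compact connected Lie group $G$ on a compact connected manifold $M$ is Cohen-Macaulay whenever the principal stratum of $M/G$ is locally symmetric and nonnegatively curved. This covers all hyperpolar actions on compact manifolds and all polar actions on compact symmetric spaces. The proof rests on a criterion, valid for every smooth action, which expresses the Cohen-Macaulay property (and, for orientable $M$, the depth of $H^*_G(M)$) through the ordinary cohomology of certain orbit spaces. We also determine the Cohen-Macaulay actions of cohomogeneity two.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact connected Lie group acting smoothly on a compact connected manifold $M$ without boundary, and cohomology has real coefficients. The action is called \emph{Cohen-Macaulay} if the depth and the Krull dimension of the $H^*(BG)$-module $H^*_G(M)$ agree. Goertsches and Mare \cite[Theorem 1.1]{GM} proved that actions of cohomogeneity one have this property. Their theorem was carried over to topological manifolds in \cite{GM2}, and the corresponding question for Alexandrov spaces was studied in \cite{AZ}.

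In higher cohomogeneity one is led to \emph{polar} actions. These are isometric actions with a \emph{section}, that is, an immersed submanifold which meets every orbit, and always orthogonally. If the section is flat, as it is in cohomogeneity one, the action is \emph{hyperpolar}. Goertsches, Hagh Shenas Noshari and Mare \cite[Theorem 1.1]{GHM} showed that hyperpolar actions on symmetric spaces of compact type are Cohen-Macaulay, using Kollross' classification \cite{Ko} of these actions. Our main result requires neither a symmetric space nor a section.

\begin{thm}\label{thm:main}
Let $G$ act isometrically on $M$. If the quotient metric on the principal stratum of $M/G$ is locally symmetric and has nonnegative sectional curvature, then the action is Cohen-Macaulay.
\end{thm}

In cohomogeneity at most one the hypothesis holds for every invariant metric. For a polar action, the sections are totally geodesic and locally isometric to the principal stratum at regular points. Recall also that an action is equivariantly formal if and only if it is Cohen-Macaulay and has an isotropy group of rank $\rk G$ \cite[Proposition 2.5]{GR}. We obtain:

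\begin{cor}\label{cor:polar}
The following actions are Cohen-Macaulay:
\begin{itemize}
\item[(a)] hyperpolar actions on arbitrary compact Riemannian manifolds;
\item[(b)] polar actions with sections of constant positive curvature;
\item[(c)] polar actions on compact symmetric spaces.
\end{itemize}
Such an action is equivariantly formal if and only if some isotropy group has the same rank as $G$.
\end{cor}

Neither of the two curvature conditions in Theorem \ref{thm:main} can be dropped, even for polar actions: see Examples \ref{ex:hyp} and \ref{ex:nonneg}.

We deduce Theorem \ref{thm:main} from a result about all smooth actions. Call $(S,N)$ an \emph{isotropy pair} if $S\subset G$ is a torus, $N$ is a component of $M^S$, and $S$ is a maximal torus of $G_x$ for some $x\in N$. The orbit space $Y=N/Z_G(S)$ is filtered by the closed sets $Y_{\ge k}$ on which $\rk G_x\ge k$. In Section \ref{sec:depth} we attach to this filtered space a chain complex $B_\bullet(S,N)$ of finite-dimensional vector spaces. For polar actions it is simply
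\[
B_k(S,N)=H^*(Y_{\ge k},Y_{\ge k+1}),
\]
with the connecting homomorphisms of triples as differentials.

\begin{thm}\label{thm:depth}
Let $b$ be the largest rank of an isotropy group, and put
\[
\delta=\min\{k : H_k(B_\bullet(S,N))\ne0 \text{ for some isotropy pair }(S,N)\}.
\]
The action is Cohen-Macaulay if and only if $\delta=b$. If $M$ is orientable, then $\depth H^*_G(M)=\delta$.
\end{thm}

The closest earlier result is Franz's quotient criterion \cite{Fr2}, which determines the syzygy order for torus actions with connected isotropy groups from the orbit space of a blow-up. Theorem \ref{thm:depth} restricts neither the group nor its isotropy groups. This matters here, since passing to a maximal torus destroys the hypothesis of Theorem \ref{thm:main}. Our proof combines the Atiyah-Bredon complex, as developed in \cite{AFP,Fr1}, with a non-abelian form of Duflot's filtration \cite{Du} (see also \cite{Ca}). The criterion lets us compare an action as in Theorem \ref{thm:main} with isotropy actions of symmetric spaces of maximal rank, which are equivariantly formal by a theorem of Goertsches \cite{Go}. The classification of hyperpolar actions is not used.

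In Section \ref{sec:low} we decide exactly which actions of cohomogeneity two are Cohen-Macaulay (Theorem \ref{thm:two}) and prove:

\begin{cor}\label{cor:nonneg}
Suppose $M$ has nonnegative sectional curvature. Then every isometric action of cohomogeneity at most two, and every polar action of cohomogeneity at most three, is Cohen-Macaulay. Both bounds are sharp.
\end{cor}

\section{Cohen-Macaulay actions and the Atiyah-Bredon complex}

We write $R=H^*(BG)$, $r=\rk G$ and $X=M/G$. The \emph{rank} of $x\in M$ is $\rk G_x$. Its minimum on $M$ is denoted by $h$ and its maximum by $b$. For any space $Y$ to which the rank function restricts or descends, $Y_k$, $Y_{\ge k}$ and $Y_{\le k}$ are the sets where the rank is equal to, at least, and at most $k$. By the slice theorem $Y_{\ge k}$ is closed.

We use the following standard facts, see \cite{BH}. The depth and the dimension of a nonzero finitely generated graded $R$-module $P$ are the least and the greatest $k$ with $\Ext^{r-k}_R(P,R)\ne0$. If $P$ is Cohen-Macaulay of dimension $l$, then so are $\Ext_R^{r-l}(P,R)$ and every nonzero direct summand of $P$. In this case $P$ has no nonzero submodule of dimension less than $l$.

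The \emph{Atiyah-Bredon complex} $A_\bullet$ consists of the modules
\[
A_k=H^*_G(M_{\ge k},M_{\ge k+1})
\]
and the connecting homomorphisms $A_k\to A_{k-1}$. Franz \cite[Theorem 1.3]{Fr1}, extending the torus case \cite{AFP}, proved that
\begin{equation}\label{eq:franz}
H_k(A_\bullet)\cong\Ext_R^{r-k}(H^G_*(M),R).
\end{equation}
Here $H_*^G(M)$ is the equivariant homology of \cite{Fr1}. It is also shown there that $H_*^G(M)$ is the limit of a spectral sequence with $E_2=\Ext_R(H^*_G(M),R)$, and that it is isomorphic to $H_G^*(M)$, up to a degree shift, if $M$ is orientable.

\begin{prop}\label{prop:AB}
The action is Cohen-Macaulay if and only if $H_k(A_\bullet)=0$ for all $k<b$. If $M$ is orientable, then $\depth H^*_G(M)=\min\{k:H_k(A_\bullet)\neq0\}$.
\end{prop}

\begin{proof}
The second claim follows at once from \eqref{eq:franz}. The class $1\in A_b$ is a nonzero cycle and $A_k=0$ for $k>b$. Hence, by \eqref{eq:franz}, the vanishing condition says that $H^G_*(M)$ is Cohen-Macaulay. If it holds, the spectral sequence of the rank filtration, whose $E_1$-term is $A_\bullet$, gives
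\[
H_G^*(M)\cong H_b(A_\bullet)\cong\Ext_R^{r-b}(H_*^G(M),R),
\]
and this module is Cohen-Macaulay. Conversely, if $H^*_G(M)$ is Cohen-Macaulay, then $\Ext_R^j(H_G^*(M),R)$ is nonzero for only one $j$. That module is Cohen-Macaulay and isomorphic to $H_*^G(M)$.
\end{proof}

\section{A quotient formula for the depth}\label{sec:depth}

\subsection{Isotropy pairs}
For an isotropy pair $(S,N)$ we use the notation
\[
Z=Z_G(S),\qquad L=Z/S,\qquad Y=N/Z,\qquad N^\circ=N_{\dim S},\qquad Y^\circ=N^\circ/Z.
\]
The group $Z$ is connected, so it preserves $N$. For $x\in N$, a maximal torus of $G_x$ containing $S$ lies in $Z$. Thus $\rk G_x=\rk Z_x=\dim S+\rk L_x$, and $N^\circ$ is the set where $L$ has finite isotropy. It is open and nonempty, so it contains the principal orbits of $N$ and is dense and connected.

The group $G$ acts on the isotropy pairs with finitely many orbits, since there are finitely many orbit types. Let $G_N\subset N_G(S)$ be the stabilizer of $(S,N)$. The finite group $\Omega=G_N/Z$ acts faithfully on the Lie algebra $\mfs$ of $S$.

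With $\iota:Y^\circ\to Y$ the inclusion, define
\[
B_k(S,N)=H^*(Y_{\ge k},Y_{\ge k+1};\mathbf R\iota_*\RR)=\varinjlim H^*(U\cap Y^\circ,U'\cap Y^\circ),
\]
where $(U,U')$ runs through the pairs of open neighborhoods of $(Y_{\ge k},Y_{\ge k+1})$. The connecting homomorphisms $B_k\to B_{k-1}$ make this a complex. Its terms are finite-dimensional, since $Y$ has a finite triangulation compatible with the orbit types \cite{Il}.

The sets $M_l$ are singular in general. As in \cite{Ba,GR}, we resolve them by choosing a maximal torus in each isotropy group. Let
\[
\widetilde M_l=\coprod G\times_{G_N}N^\circ,\qquad \varphi:\widetilde M_l\to M_l,\quad [g,x]\mapsto gx,
\]
where the union runs over representatives of the isotropy pairs with $\dim S=l$.

\begin{lem}\label{lem:res}
The map $\varphi$ is proper and surjective, and its fibers have the real cohomology of a point. The sets $G\cdot N^\circ$ are the components of $M_l$.
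\end{lem}

\begin{proof}
The manifold $\widetilde M_l$ is the preimage of $M_l$ in the compact manifold $\coprod G\times_{G_N}N$, so $\varphi$ is proper. The assignment $[g,x]\mapsto(gx,gSg^{-1})$ is a bijection from $\widetilde M_l$ onto the set of pairs consisting of a point $y\in M_l$ and a maximal torus of $G_y$. Hence the fiber over $y$ is the quotient of the identity component $G_y^0$ by the normalizer of a maximal torus, which is acyclic over $\RR$. In particular the fibers are connected. So the finitely many closed connected sets $G\cdot N^\circ$ are disjoint and cover $M_l$.
\end{proof}

\subsection{A filtration of the Atiyah-Bredon complex}
We work in the equivariant derived category $D^b_G(M)$ of \cite{BL}. For an object $\cF$ put
\[
A_k(\cF)=H^*_G(M_{\ge k},M_{\ge k+1};\cF).
\]
This is a complex of $R$-modules, natural in $\cF$, and $A_\bullet(\RR)=A_\bullet$. Let $j_l:M_{\le l}\to M$ and $i_l:M_l\to M$ be the inclusions, and set
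\[
\cF_l=\mathbf Rj_{l*}\RR,\qquad \cG_l=\mathbf Ri_{l*}\,i_l^!\,\RR .
\]
Then $\cF_{h-1}=0$ and $\cF_b=\RR$. As $M_l$ is closed in $M_{\le l}$ with complement $M_{\le l-1}$, there are distinguished triangles
\begin{equation}\label{eq:triangle}
\cG_l\longrightarrow\cF_l\longrightarrow\cF_{l-1}\longrightarrow\cG_l[1].
\end{equation}

\begin{lem}\label{lem:graded}
Up to a degree shift in each summand, there is an isomorphism of complexes
\[
A_\bullet(\cG_l)\cong\bigoplus\bigl(H^*(BS)\otimes B_\bullet(S,N)\otimes\varepsilon\bigr)^\Omega .
\]
The sum runs over representatives of the isotropy pairs with $\dim S=l$, and $\varepsilon$ is a character $\Omega\to\{\pm1\}$ depending on the pair. Moreover:
\begin{itemize}
\item[(a)] each $A_k(\cG_l)$ and each $H_k(A_\bullet(\cG_l))$ is zero or a Cohen-Macaulay $R$-module of dimension $l$;
\item[(b)] $H_k(A_\bullet(\cG_l))=0$ if and only if $H_k(B_\bullet(S,N))=0$ for all these pairs.
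\end{itemize}
\end{lem}

\begin{proof}
Let $\omega_M=\ori_M[\dim M]$ be the dualizing complex of $M$. By Lemma \ref{lem:res} and proper base change, the map $i_l^*\omega_M\to\mathbf R\varphi_*\varphi^*i_l^*\omega_M$ is an isomorphism. Verdier duality commutes with $\mathbf R\varphi_*$, and $\widetilde M_l$ is a manifold. Dualizing therefore gives
\[
i_l^!\RR\cong\mathbf R\varphi_*\mathcal E[-d],\qquad \mathcal E=\ori_{\widetilde M_l}\otimes(i_l\varphi)^*\ori_M,
\]
where $d=\dim M-\dim\widetilde M_l$ is locally constant on $\widetilde M_l$. On $N^\circ$, the local system $\mathcal E$ is the orientation system of $(\mfg/\mfz)\oplus\nu N$. The normal bundle $\nu N$ is orientable, because $S$ acts on it without nonzero fixed vectors. So $\mathcal E|_{N^\circ}$ is constant, and $G_N$ acts on it through a character $\varepsilon$ of $\Omega$.

For invariant open sets $U'\subset U\subset M$ we obtain, naturally in $(U,U')$,
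\[
H^*_G(U,U';\cG_l)\cong\bigoplus\bigl(H_Z^{*-d}(U\cap N^\circ,U'\cap N^\circ)\otimes\varepsilon\bigr)^\Omega .
\]
Choose a $G_N$-invariant splitting $\mfz=\mfs\oplus\mathfrak l$ into ideals. As $S$ acts trivially on $N$, the Cartan complex of $Z$ on an invariant open subset of $N^\circ$ is the tensor product of $H^*(BS)=\RR[\mfs]$ with the Cartan complex of $L$. Since $L$ has finite isotropy there, it follows that
\[
H^*_Z(O,O')\cong H^*(BS)\otimes H^*(O/Z,O'/Z)
\]
for $Z$-invariant open sets $O'\subset O\subset N^\circ$. This isomorphism is natural and compatible with the action of $G_N$. Now pass to the limit over the invariant neighborhoods $(U,U')$ of $(M_{\ge k},M_{\ge k+1})$. Their intersections with $N$ are cofinal among the neighborhoods of $(N_{\ge k},N_{\ge k+1})$, so we get the asserted isomorphism.

Let $V$ be either $B_k(S,N)$ or $H_k(B_\bullet(S,N))$. The ring $R$ acts on $H^*(BS)\otimes V$ through $H^*(BZ)=H^*(BS)\otimes H^*(BL)$. Filtering the finite-dimensional $H^*(BL)$-module $V$ by degree, we see that $H^*(BS)\otimes V$ is an iterated extension of finitely many shifted copies of $H^*(BS)$. The polynomial ring $H^*(BS)$ is finite over $R$, hence is a Cohen-Macaulay $R$-module of dimension $l$. So the same holds for $H^*(BS)\otimes V$ if $V\ne0$. Taking $\Omega$-invariants is exact and yields a direct summand, which proves (a).

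Finally, $\Omega$ acts faithfully on $\mfs$, so $\RR[\mfs]$ contains every irreducible representation of $\Omega$. Thus $(\RR[\mfs]\otimes V\otimes\varepsilon)^\Omega$ vanishes only if $V$ does. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
We show by induction on $l$ that all modules $A_k(\cF_l)$ and $H_k(A_\bullet(\cF_l))$ are finitely generated of dimension at most $l$, and that the sequences
\begin{equation}\label{eq:ses}
0\to H_k(A_\bullet(\cG_l))\to H_k(A_\bullet(\cF_l))\to H_k(A_\bullet(\cF_{l-1}))\to0
\end{equation}
are exact.

The triangle \eqref{eq:triangle} gives a long exact sequence whose connecting map goes from $A_k(\cF_{l-1})$ to $A_k(\cG_l)$. The source has dimension less than $l$ by induction. By Lemma \ref{lem:graded}(a), the target has no nonzero submodule of such a dimension. So the connecting map is zero, and
\[
0\to A_\bullet(\cG_l)\to A_\bullet(\cF_l)\to A_\bullet(\cF_{l-1})\to0
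\]
is an exact sequence of complexes. In its homology sequence, the connecting map $H_k(A_\bullet(\cF_{l-1}))\to H_{k-1}(A_\bullet(\cG_l))$ vanishes for the same reason. This completes the induction.

By \eqref{eq:ses} and Lemma \ref{lem:graded}(b), $H_k(A_\bullet)=0$ if and only if $H_k(B_\bullet(S,N))=0$ for every isotropy pair. The theorem now follows from Proposition \ref{prop:AB}.
\end{proof}

We will apply the criterion in the following form. Let $b(N)$ be the maximal rank on $N$. An isotropy pair with $\dim S=h$ is called \emph{principal}. The set $M_h$ is connected and dense, so by Lemma \ref{lem:res} a principal pair is unique up to conjugation and satisfies $G\cdot N=M$. Denote its orbit space by $\widehat X$. Then $\widehat X\to X$ is surjective and preserves ranks.

\begin{cor}\label{cor:crit}
The action is Cohen-Macaulay if and only if both of the following hold:
\begin{itemize}
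\item[(i)] $H_k(B_\bullet(S,N))=0$ for every isotropy pair and every $k<b(N)$;
\item[(ii)] no $X_k$ with $k<b$ has a compact component.
\end{itemize}
Condition {\rm(ii)} is equivalent to the same condition on $\widehat X$.
\end{cor}

\begin{proof}
Since $Y^\circ$ is dense, the class $1$ is a nonzero cycle in the top term $B_{b(N)}(S,N)$. So Theorem \ref{thm:depth} says that the action is Cohen-Macaulay if and only if (i) holds and $b(N)=b$ for all pairs.

Suppose $b(N)=k<b$. Choose $x\in N_k$ and a maximal torus $S'\supset S$ of $G_x$, and let $N'\subset N$ be the component of $M^{S'}$ through $x$. The rank is constant on $N'$, so $G\cdot N'$ is a compact component of $M_k$ by Lemma \ref{lem:res}. Conversely, a compact component of $M_k$ has the form $G\cdot N^\circ$ with $\dim S=k$. Then $N^\circ=N\cap G\cdot N^\circ$ is closed and dense in $N$, whence $b(N)=k$. This proves the first statement.

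A compact component of $X_k$ is open in $X_k$. Its preimage is therefore a nonempty compact open subset of $\widehat X_k$, and contains a compact component. Conversely, let $(S,N)$ be principal and suppose that $\widehat X_k$ has a compact component. The previous paragraph, applied to $Z$ acting on $N$, gives an isotropy pair $(S',N')$ of this action with $b(N')=k=\dim S'$. As $S'\supset S$, it is also an isotropy pair of $G$ on $M$, and $G\cdot N'$ is a compact component of $M_k$.
\end{proof}

\section{Infinitesimally polar actions}

We recall some facts from \cite{Da,PT,GZ}. Let a compact group $K$ act polarly on a Euclidean space $V$, with linear section $\mfa$.
\begin{itemize}
\item We have $V/K=\mfa/\Pi$ and $V^K=\mfa^\Pi$ for a finite group $\Pi\subset O(\mfa)$.
\item The corresponding group for $K^0$ is a normal subgroup $W\subset\Pi$, the \emph{Weyl group}. It is a crystallographic reflection group, and the points of $\mfa$ on singular orbits are the points on its mirrors.
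\item The slice representation at $v\in\mfa$ is polar, and its Weyl group is the stabilizer $W_v$.
\item Each mirror has a multiplicity $m\geq1$. For generic $v$ in the mirror, $K_v^0$ acts transitively on a sphere $\Sph^m$ in the slice, whose points are regular. The dimension of a principal orbit is the sum of the multiplicities.
\end{itemize}

\begin{lem}\label{lem:rank}
If the principal isotropy group is finite, then $\rk K$ depends only on the Coxeter type of $W$. This number, denoted $\rho(W)$, is at most the number of Coxeter generators of $W$, and is congruent modulo $2$ to the number of mirrors.
\end{lem}

\begin{proof}
We may assume that $K$ is connected and $V^K=0$. A compact group acting transitively on $\Sph^m$, $m\geq 1$, with finite isotropy is locally isomorphic to $S^1$ or $SU(2)$. So every multiplicity is $1$ or $3$. Hence $\rk K\equiv\dim K$ is congruent to the number of mirrors.

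We now use induction on the number of Coxeter generators. If $W$ is trivial, then so is $K$. Otherwise, the groups $W_v$ with $0\ne v\in\mfa$ are exactly the proper parabolic subgroups of $W$. By induction,
\[
\beta:=\max_{v\ne0}\rk K_v=\max_{v\neq0}\rho(W_v)
\]
depends only on $W$ and is less than the number of generators. A vector in an irreducible summand of $V$ under a maximal torus is fixed by a subtorus of codimension at most one. Therefore $\rk K\in\{\beta,\beta+1\}$, and the parity decides between the two values.
\end{proof}

An isometric action is \emph{infinitesimally polar} if all its slice representations are polar. By Lytchak and Thorbergsson \cite[Theorem 1.1]{LT}, for compact $M$ the following are equivalent: the action is infinitesimally polar; the sectional curvature of the principal stratum is bounded above; $M/G$ is a Riemannian orbifold. An orbifold chart at an orbit is then a ball in the section $\mfa$ of the slice representation, with a suitable metric and with local group $\Pi$. In this chart the orbit type stratum is the fixed point set of $\Pi$, so it is totally geodesic. Polar actions and actions of cohomogeneity at most two are infinitesimally polar.

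\begin{lem}\label{lem:inherit}
Let $(S,N)$ be an isotropy pair of an infinitesimally polar action.
\begin{itemize}
\item[(a)] An open dense subset of $Y$ is locally isometric to orbit type strata of $X$, and the action of $L$ on $N$ is infinitesimally polar.
\item[(b)] $B_k(S,N)=H^*(Y_{\ge k},Y_{\ge k+1})=H^*_c(Y_k)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The points of $N$ near which the $G$-orbit type is constant on $N$ form an open dense subset. Let $x$ be such a point, $K=G_x$, and $V$ the slice at $x$. For small $v\in V^S$ the point $\exp v$ lies in $N$ and has isotropy group $K_v$. So $K_v=K$, that is, $V^S=V^K$. Consequently
\[
T_xN=(\mfg/\mfk)^S\oplus V^S=T_x(Z\cdot x)\oplus V^K .
\]
Thus $x$ lies on a principal $Z$-orbit, and the horizontal space of $N\to Y$ at $x$ is $V^K$. This is also the horizontal space of the Riemannian submersion $M_{(K)}\to M_{(K)}/G$, where $M_{(K)}$ is the set of points of orbit type $G/K$. The same holds at all nearby points of $N$, so $Y\to M_{(K)}/G$ is defined and a local isometry near $Z\cdot x$.

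The strata are totally geodesic in the compact orbifold $X$, so their curvatures are bounded. By continuity the principal stratum of $Y$ has bounded curvature, and \cite{LT} applies.

(b) A point of $Y$ has a basis of neighborhoods $O/\Pi$, where $O$ is a ball in the section of the slice representation of $L$. Since $L$ has finite principal isotropy, $Y^\circ$ is the set of nonsingular orbits. So $(O/\Pi)\cap Y^\circ$ is the quotient by $\Pi$ of the complement of the mirrors of $W$ in $O$. This is a finite quotient of a convex set, namely of the intersection of $O$ with an open chamber, and is acyclic over $\RR$. Hence $\mathbf R\iota_*\RR=\RR$.
\end{proof}

\section{Actions with locally symmetric quotient are Cohen-Macaulay}

We first describe two families of model actions. Every reduced root system is the restricted root system of a simply connected symmetric space $U/K$ of compact type and maximal rank, meaning $\rk U/K=\rk U$. We take $U$ simply connected, so that $K$ is connected, and write $\mathfrak u=\mfk\oplus\mathfrak p$. The actions of $K$ on $U/K$ and on $\mathfrak p$ are hyperpolar and have finite principal isotropy.

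\begin{itemize}
\item[(A)] The orbit space of $K$ on $U/K$ is the closed alcove of the affine Weyl group. The Weyl group of the slice representation at a point of the alcove is the stabilizer of that point. See \cite[Chapter VII]{He}. By Goertsches' theorem \cite{Go}, the isotropy action of any symmetric pair of compact type with connected groups is equivariantly formal. In particular this action is Cohen-Macaulay.
\item[(B)] Let $K$ act on the unit sphere of $\mathfrak p\oplus\RR^j$, trivially on $\RR^j$. The orbit space is the closed spherical chamber of the finite Weyl group, and the Weyl groups of the slice representations are again the stabilizers. Let $e$ be the equivariant Euler class of $\mathfrak p\oplus\RR^j$. By the Gysin sequence, the equivariant cohomology is free over $H^*(BK)$ if $e=0$, and is $H^*(BK)/(e)$ otherwise. So this action is Cohen-Macaulay too.
\end{itemize}

\begin{prop}\label{prop:model}
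Let a compact connected group $L$ act isometrically on a compact connected manifold $N$ with finite principal isotropy. Assume that $Y=N/L$ is a locally symmetric Riemannian orbifold of nonnegative curvature, and let $\beta$ be the largest rank of an isotropy group. Then for every $k<\beta$, the complex $H_c^*(Y_\bullet)$ is exact at position $k$ and $Y_k$ has no compact component.
\end{prop}

\begin{proof}
We will write $Y$ as a finite quotient of the orbit space of a product of model actions.

\smallskip
\noindent\emph{Step 1: the reflection group.}
A compact locally symmetric orbifold is developable \cite[Chapter III.$\mathcal G$]{BrH}. So $Y=E/\Gamma$, where $\Gamma$ is a discrete cocompact group of isometries of
\[
E=\RR^a\times E_1\times\dots\times E_s,
\]
and the $E_i$ are compact, simply connected, irreducible symmetric spaces. For $y\in E$, let $W_y\subset\Gamma_y$ be the Weyl group of the slice representation at the corresponding orbit. It is generated by the reflections in the hypersurfaces which make up the preimage of the singular set near $y$. We have $\gamma W_y\gamma^{-1}=W_{\gamma y}$ for $\gamma\in\Gamma$, and $W_z=(W_y)_z$ for $z$ near $y$. By Lemma \ref{lem:rank}, the rank at $y$ is $\rho(W_y)$.

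Let $w\in W_y$ be a reflection. Like any isometry, it preserves the Euclidean factor and permutes the $E_i$. Since $dw_y-\mathrm{id}$ has rank one and $\dim E_i\ge2$, it preserves each factor and acts nontrivially on just one of them. An irreducible symmetric space containing a totally geodesic hypersurface has constant curvature \cite{Iw,CN}. So that factor is $\RR^a$ or a round sphere of dimension at least two. In particular the fixed point set $E^w$ is connected. The set $\{z\in E^w:w\in W_z\}$ is open and closed in $E^w$, by the description of $W_z$ for nearby points. Hence it is all of $E^w$.

The hypersurfaces $E^w$ thus form a locally finite $\Gamma$-invariant family, and $W_y$ is generated by the reflections in those which contain $y$. Let $W$ be the normal subgroup of $\Gamma$ generated by all these reflections. It is a product $W^{(0)}\times\dots\times W^{(s)}$ of discrete reflection groups of the factors, and $W^{(i)}$ is trivial for $i\geq1$ unless $E_i$ is a sphere. By \cite[Chapter V, \S3]{Bo}, the given hypersurfaces are all the mirrors of $W$, the stabilizer of $y$ in $W$ is $W_y$, and a closed chamber $C$ is a strict fundamental domain. Therefore $Y=C/\Gamma_C$, where $\Gamma_C$ is the stabilizer of $C$ in $\Gamma$.

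\smallskip
\noindent\emph{Step 2: the chamber.}
The image of $\Gamma$ in $\Isom(\RR^a)$ is discrete and cocompact, so it contains a lattice of translations. Hence every mirror of $W^{(0)}$ has infinitely many parallel mirrors, and all irreducible factors of $W^{(0)}$ are affine Weyl groups \cite[Chapters V, VI]{Bo}. Its chamber is $\RR^m\times P$, with $P$ a product of alcoves.

If $i\ge1$ and $E_i$ is a sphere, then any two mirrors of $W^{(i)}$ meet, because $\dim E_i\ge2$. The two reflections then lie in a crystallographic group $W_y$, so their product has order $1$, $2$, $3$, $4$ or $6$. Thus $W^{(i)}$ is the Weyl group of a root system. Let $C_i\subset E_i$ be the chamber of $W^{(i)}$, with $C_i=E_i$ if the group is trivial. Then
\[
C=\RR^m\times Q,\qquad Q=P\times C_1\times\dots\times C_s .
\]

\smallskip
\noindent\emph{Step 3: a finite cover.}
Let $I$ be the compact Lie group of isometries of $\RR^{a-m}\times E_1\times\dots\times E_s$ which preserve $Q$. The tangent cone of $Q$ at a point determines the Coxeter type of its stabilizer in $W$, so $I$ preserves the rank function. The group $\Gamma_C$ is a discrete cocompact subgroup of $\Isom(\RR^m)\times I$. Its projection to $\Isom(\RR^m)$ has finite kernel and crystallographic image.

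An extension of $\ZZ^m$ by a finite group is virtually $\ZZ^m$. So by Bieberbach's theorem $\Gamma_C$ has a normal subgroup $\Lambda\cong\ZZ^m$ of finite index which projects isomorphically onto a lattice of translations of $\RR^m$. The closure of the image of $\Lambda$ in $I$ is a compact abelian group. After replacing $\Lambda$ by a multiple $n\Lambda$, we may assume that this image lies in a torus of $I$. Then $\Lambda\to I$ extends to a continuous homomorphism $\alpha:\RR^m\to I$. The map $(t,q)\mapsto(t,\alpha(t)^{-1}q)$ induces a rank-preserving homeomorphism
\[
C/\Lambda\longrightarrow Y':=(\RR^m/\Lambda)\times Q .
\]
Hence $Y=Y'/\Phi$, where the finite group $\Phi=\Gamma_C/\Lambda$ acts by rank-preserving homeomorphisms.

\smallskip
\noindent\emph{Step 4: comparison.}
Form the product of the following actions: a model (A) for each alcove in $P$, a model (B) for each $i\geq1$ with $W^{(i)}\ne1$, and the trivial group acting on $\RR^m/\Lambda$ and on the remaining $E_i$. This is a polar action of a connected group on a compact connected manifold $N'$, with finite principal isotropy. Its orbit space is $Y'$, and the Weyl groups of its slice representations are the $W_y$. By Lemma \ref{lem:rank}, its rank function is the one we already have on $Y'$.

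By the K\"unneth formula this action is Cohen-Macaulay. Apply Corollary \ref{cor:crit} and Lemma \ref{lem:inherit}(b) to its isotropy pair $(\{1\},N')$. For $k<\beta$, we find that $H^*_c(Y'_\bullet)$ is exact at position $k$ and that $Y'_k$ has no compact component. The first property passes to $H^*_c(Y_\bullet)=H_c^*(Y'_\bullet)^\Phi$. So does the second, because a compact component of $Y_k$ would pull back to a nonempty compact open subset of $Y'_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The principal stratum is connected and locally symmetric, so its curvature is bounded. By \cite{LT} the action is infinitesimally polar and $X$ is a Riemannian orbifold. By continuity, its charts are locally symmetric and nonnegatively curved. Both properties pass to totally geodesic submanifolds, hence to the strata of $X$. By Lemma \ref{lem:inherit}(a) and continuity, they pass to the orbifold $Y=N/L$ of any isotropy pair.

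The group $L$ has finite principal isotropy on $N$, and its rank function differs from that of $G$ by the constant $\dim S$. Proposition \ref{prop:model} and Lemma \ref{lem:inherit}(b) therefore give condition (i) of Corollary \ref{cor:crit}. Proposition \ref{prop:model}, applied to $\widehat X$, gives condition (ii).
\end{proof}

\section{Actions of low cohomogeneity}\label{sec:low}

\subsection{Cohomogeneity two}
Suppose the cohomogeneity is two, and fix an invariant metric. By Lemma \ref{lem:inherit}, $\widehat X$ is a two-dimensional orbifold, so topologically it is a compact connected surface, possibly with boundary. The set $D=\widehat X_{\ge h+1}$ is the image of the mirrors of the local Weyl groups, and thus a union of closed edges of the boundary. By Lemma \ref{lem:rank}, $b\le h+2$, and $F=\widehat X_{h+2}$ is a finite set of corners.

\begin{thm}\label{thm:two}
An action of cohomogeneity two is Cohen-Macaulay if and only if one of the following holds:
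\begin{itemize}
\item[(a)] $b=h$;
\item[(b)] $b=h+1$ and the restriction $H^1(\widehat X)\to H^1(D)$ is injective;
\item[(c)] $b=h+2$, the surface $\widehat X$ is a disk, and $D$ is connected.
\end{itemize}
\end{thm}

\begin{proof}
For a non-principal isotropy pair, $\dim Y\le1$ by Lemma \ref{lem:inherit}(a). Then $Y$ is flat, and condition (i) of Corollary \ref{cor:crit} holds by Proposition \ref{prop:model}. It remains to check the conditions of that corollary on $\widehat X$, where the complex is
\[
H^*(F)\longrightarrow H^{*+1}(D,F)\longrightarrow H^{*+2}(\widehat X,D).
\]
If $b=h$ there is nothing to check. Otherwise $\widehat X$ has nonempty boundary, so $H^2(\widehat X)=0$, and the connected set $\widehat X_h$ is not compact.

If $b=h+1$, the only condition is that $H^*(D)\to H^{*+1}(\widehat X,D)$ be onto. This means that $H^*(\widehat X)\to H^*(D)$ is injective, which is automatic outside degree one.

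If $b=h+2$, condition (ii) says that every component of $D$ meets $F$. This holds if $D$ is connected. Assume it holds. Then $H^*(D,F)$ is concentrated in degree one, and the cokernel of $H^0(F)\to H^1(D,F)$ is $H^1(D)$. So condition (i) says that $H^1(\widehat X,D)=0$ and that $H^1(D)\to H^2(\widehat X,D)$ is bijective. By the exact sequence of $(\widehat X,D)$, this is the case precisely when $D$ is connected and $H^1(\widehat X)=0$. A compact connected surface with nonempty boundary and $H^1=0$ is a disk.
\end{proof}

Case (a) is already contained in \cite[Corollary 4.3]{GR}.

\subsection{Nonnegative curvature}

\begin{proof}[Proof of Corollary \ref{cor:nonneg}]
Cohomogeneity at most one is covered by Theorem \ref{thm:main}. In cohomogeneity two we may assume $b>h$, so that $\widehat X$ has boundary. By O'Neill's formula and Lemma \ref{lem:inherit}(a), $\widehat X$ is nonnegatively curved. Its edges are geodesics and its corners have angle at most $\pi/2$. The Gauss-Bonnet theorem leaves two cases.

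In the first, $\widehat X$ is an annulus or a M\"obius band and has no corners. Then $F=\emptyset$ and $D$ is a union of boundary circles, so Theorem \ref{thm:two}(b) holds.

In the second, $\widehat X$ is a disk with at most four corners, and if there are four, they are all right angles. If $b=h+1$, then (b) holds. Let $b=h+2$ and suppose that $D$ is disconnected. The endpoints of the arcs of $D$ are corners, and there are at least four of them. So every corner is a right angle with exactly one edge in $D$. The Weyl group at each corner is then $\ZZ_2$, and $F=\emptyset$, a contradiction. Thus (c) holds.

Now let the action be polar with a three-dimensional section $\Sigma$. The section is nonnegatively curved, and the polar group acts on it cocompactly. By the splitting theorem \cite{CG}, the universal cover of $\Sigma$ is $\RR^3$, or $\RR\times\Sigma'$ with $\Sigma'$ a two-sphere, or compact. In each case it carries a symmetric metric of nonnegative curvature that is invariant under all isometries of the given metric. In the second case this follows from uniformization. In the third, the normalized Ricci flow converges to a round metric \cite{Ha1,Ha2}.

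So $\Sigma$ has a locally symmetric metric of nonnegative curvature which is invariant under the polar group. By Mendes' theorem \cite{Me}, any metric on $\Sigma$ invariant under the polar group extends to a $G$-invariant metric on $M$ for which $\Sigma$ is still a section. Now Theorem \ref{thm:main} applies.

Sharpness is shown by Examples \ref{ex:three} and \ref{ex:nonneg}.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:hyp}
Let $X$ be a hyperbolic torus with one geodesic boundary circle. Obtain $M$ from $X\times S^1$ by collapsing the circles over $\partial X$. Give it the metric $g_X+f^2d\theta^2$, where $f$ is smooth and positive in the interior and equals the distance to $\partial X$ near $\partial X$. The circle action is polar, and its section, the double of $X$, has constant curvature $-1$. Here $\widehat X=X$, $D=\partial X$ and $b=h+1$. The map $H^1(X)\to H^1(\partial X)$ is not injective, so the action is not Cohen-Macaulay.
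\end{ex}

\begin{ex}\label{ex:three}
Let $T^3$ act on the product of round spheres $\Sph^3\times\Sph^3\subset\mathbb C^2\times\mathbb C^2$ by
\[
(s,t,u)\cdot(z_1,z_2,z_3,z_4)=(sz_1,tz_2,sz_3,uz_4).
\]
The cohomogeneity is three, and the points with $z_2=z_4=0$ have rank $b=2$. The orbit $\{z_1=z_3=0\}$ has rank one, while all nearby orbits are free. So $X_1$ has an isolated point, and the action is not Cohen-Macaulay by Corollary \ref{cor:crit}.
\end{ex}

\begin{ex}\label{ex:nonneg}
Let $M$ be the nonnegatively curved quotient of $\Sph^3\times\Sph^3$ by the free circle action $t\cdot(p,(z,w))=(tp,(tz,w))$, and let $G=S^1$ rotate $w$. This action is polar of cohomogeneity four, and the image of $\{w\in\RR\}$ is a section. The manifold $M$ is an $\Sph^3$-bundle over $\Sph^2$, so its total Betti number is $4$. The fixed point set is the image of $\{w=0\}$, a three-sphere, with total Betti number $2$. The action thus has fixed points but is not equivariantly formal, so it is not Cohen-Macaulay.
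\end{ex}

\begin{thebibliography}{GHM}

\bibitem[AFP]{AFP} C.~Allday, M.~Franz, V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014), 6567--6589.

\bibitem[AZ]{AZ} M.~Amann, M.~Zarei, \emph{On the equivariant cohomology of cohomogeneity one Alexandrov spaces}, arXiv:1910.06309.

\bibitem[Ba]{Ba} T.~Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007), 737--754.

\bibitem[BL]{BL} J.~Bernstein, V.~Lunts, \emph{Equivariant Sheaves and Functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BrH]{BrH} M.~Bridson, A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay Rings}, Cambridge University Press, 1993.

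\bibitem[Ca]{Ca} J.~C.~Cameron, \emph{On the Duflot filtration for equivariant cohomology rings and applications to group cohomology}, arXiv:1711.05832.

\bibitem[CG]{CG} J.~Cheeger, D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem[CN]{CN} B.-Y.~Chen, T.~Nagano, \emph{Totally geodesic submanifolds of symmetric spaces, II}, Duke Math. J. 45 (1978), 405--425.

\bibitem[Da]{Da} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. 288 (1985), 125--137.

\bibitem[Du]{Du} J.~Duflot, \emph{Smooth toral actions}, Topology 22 (1983), 253--265.

\bibitem[Fr1]{Fr1} M.~Franz, \emph{Syzygies in equivariant cohomology for non-abelian Lie groups}, in: Configuration Spaces, Springer INdAM Ser. 14, 2016; arXiv:1409.0681.

\bibitem[Fr2]{Fr2} M.~Franz, \emph{A quotient criterion for syzygies in equivariant cohomology}, Transform. Groups 22 (2017), 933--965.

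\bibitem[Go]{Go} O.~Goertsches, \emph{The equivariant cohomology of isotropy actions on symmetric spaces}, Doc. Math. 17 (2012), 79--94.

\bibitem[GHM]{GHM} O.~Goertsches, S.~Hagh Shenas Noshari, A.-L.~Mare, \emph{On the equivariant cohomology of hyperpolar actions on symmetric spaces}, Doc. Math. 24 (2019), 1657--1676.

\bibitem[GM]{GM} O.~Goertsches, A.-L.~Mare, \emph{Equivariant cohomology of cohomogeneity one actions}, Topology Appl. 167 (2014), 36--52; arXiv:1110.6318.

\bibitem[GM2]{GM2} O.~Goertsches, A.-L.~Mare, \emph{Equivariant cohomology of cohomogeneity-one actions: the topological case}, arXiv:1609.07316.

\bibitem[GR]{GR} O.~Goertsches, S.~Rollenske, \emph{Torsion in equivariant cohomology and Cohen-Macaulay $G$-actions}, Transform. Groups 16 (2011), 1063--1080.

\bibitem[GZ]{GZ} K.~Grove, W.~Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. 11 (2012), 279--313.

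\bibitem[Ha1]{Ha1} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[Ha2]{Ha2} R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem[He]{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[Il]{Il} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem[Iw]{Iw} N.~Iwahori, \emph{On discrete reflection groups on symmetric Riemannian manifolds}, Proc. U.S.-Japan Seminar in Differential Geometry (Kyoto, 1965), 57--62.

\bibitem[Ko]{Ko} A.~Kollross, \emph{Hyperpolar actions on reducible symmetric spaces}, Transform. Groups 22 (2017), 207--228.

\bibitem[LT]{LT} A.~Lytchak, G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010), 117--139.

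\bibitem[Me]{Me} R.~Mendes, \emph{Extending tensors on polar manifolds}, Math. Ann. 365 (2016), 1409--1424.

\bibitem[PT]{PT} R.~Palais, C.-L.~Terng, \emph{Critical Point Theory and Submanifold Geometry}, Lecture Notes in Math. 1353, Springer, 1988.

\end{thebibliography}

\end{document}
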